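# A Short Proof of the Sequentiality Theorem for String-to-Context Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string-to-context transducer builds its output by adding letters at both ends of a single word. Reynier and Villevalois proved that, for a functional transducer of this kind, three conditions coincide: being equivalent to a sequential one, realising a Lipschitz function for the factor distance, and satisfying the contextual twinning property. Their proof rests on a classification of loops by means of word combinatorics.

We give a short, self-contained proof of the same theorem, with no classification of loops and no periodicity argument. The sequential transducer emits a common factor of all pending outputs and keeps it away from their ends. By looking at the rightmost or leftmost occurrence of this factor, we show that it never falls far behind.

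## 1 Introduction

Finite automata can always be determinised, but transducers cannot. For functional one-way transducers, Choffrut [4] identified the obstruction. An equivalent input-deterministic, or *sequential*, transducer exists exactly when the function is Lipschitz for the prefix distance, and exactly when the transducer has the twinning property. In that case, it suffices to emit the longest common prefix of the outputs of all runs and to store what is left over (see also [2]). Variants of these properties have since been applied to register minimisation [6], to unions of sequential machines [5], and to approximate determinisation [7].

Reynier and Villevalois [10] extended Choffrut's theorem to *string-to-context transducers*, whose transitions both prepend and append to the output. In the sequential case, these are the streaming string transducers [1] with one register that is never reset. The factor distance then replaces the prefix distance. The direct analogue of Choffrut's construction fails, because a longest common factor of the current outputs may be impossible to extend later.

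The proof in [10], which is the only one we know of, overcomes this by studying loops. Synchronised loops are classified as commuting or aligned, and the loops that follow them are classified in turn. This takes a long case analysis, which uses the theorem of Fine and Wilf [8] and a theorem of Saarela on word equations [11]. The resulting transducer has three kinds of states, and its finiteness relies on applying Choffrut's construction to each side of the output.

In this paper, we prove the theorem of [10] with a single rule. Suppose that outputs produced on the same input are always within distance $K$, and erase $K$ letters at both ends of each of them. If the word emitted so far extends to a common factor of the shortened words that is almost as long as they are, emit the extension. Otherwise, wait. Two short lemmas show that little output accumulates during a wait. The rule can be followed with finite memory because the solutions $w$ of an equation $\alpha w\beta=\alpha'w\beta'$ form a regular language. The only outside fact we use is that the syntactic congruence of a regular language has finite index.

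Several ingredients are borrowed. The definitions, Lemma 1, and the arguments for Propositions 7 and 8 come from [10]. Bounding the distance between synchronised runs, and storing the unemitted output in the states, go back to Choffrut and also appear in [10]. The equation $sw=wt$ in Lemma 15 is the classical conjugacy equation [9]. Defining transitions on representatives is a standard device in the style of Myhill and Nerode. The new part is Section 5, together with the way it is turned into a finite transducer in Section 6.

The loop analysis of [10] also yields a second theorem, that sequentiality is decidable in coNP. We do not reprove that bound.

## 2 Models

### Words and contexts

We fix finite alphabets $A$ and $B$, and write $\varepsilon$ for the empty word. A *context* is a pair $c=(\alpha,\beta)$ of words over $B$. Its length is $|c|=|\alpha|+|\beta|$, and it acts on words by $c[w]=\alpha w\beta$. The product $(\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\beta'\beta)$ satisfies $(cd)[w]=c[d[w]]$. We write $\mathcal C$ for the set of contexts, and $x\sqsubseteq y$ when $x$ is a *factor* of $y$, that is, when $y=c[x]$ for some $c\in\mathcal C$.

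Let $\mathrm{lcp}(x,y)$ be the longest common prefix of $x$ and $y$, and let $\mathrm{lcf}(x,y)$ be any longest common factor. The *prefix distance* and the *factor distance* are

$$\mathrm{dist}_p(x,y)=|x|+|y|-2|\mathrm{lcp}(x,y)|,\qquad \mathrm{dist}_f(x,y)=|x|+|y|-2|\mathrm{lcf}(x,y)|.$$

Note that $\bigl||x|-|y|\bigr|\le \mathrm{dist}_f(x,y)\le |x|+|y|$.

**Lemma 1.** For all words $x,y$ and contexts $c,d$, we have
$$\bigl|\mathrm{dist}_f(c[x],d[y])-\mathrm{dist}_f(x,y)\bigr|\le |c|+|d|.$$

*Proof.* Adding one letter at an end of one of the two words increases $|\mathrm{lcf}|$ by $0$ or $1$, so it changes $\mathrm{dist}_f$ by $\pm1$. Repeat this $|c|+|d|$ times. ∎

### String-to-context transducers

**Definition 2.** A *string-to-context transducer* (S2C) is a tuple $\mathcal T=(Q,t_{\mathrm{init}},t_{\mathrm{final}},T)$. Here $Q$ is a finite set of states, $t_{\mathrm{init}}$ and $t_{\mathrm{final}}$ are partial maps from $Q$ to $\mathcal C$, and $T\subseteq Q\times A\times\mathcal C\times Q$ is a finite set of transitions. The states in the domains of the two maps are called *initial* and *final*, respectively.

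We write $p\xrightarrow{u|c}q$ if some path from $p$ to $q$ reads $u$ and carries, in this order, contexts $c_1,\dots,c_n$ with $c=c_n\cdots c_1$. The *configurations* and the *pending outputs* after an input $u$ are

$$S_u=\{(q,(c\,t_{\mathrm{init}}(p))[\varepsilon]) \mid p \text{ initial},\ p\xrightarrow{u|c}q\},\qquad X_u=\{x\mid (q,x)\in S_u \text{ for some } q\}.$$

Every word of $X_{uv}$ has a word of $X_u$ as a factor. The transducer realises the relation

$$[\![\mathcal T]\!]=\{(u,t_{\mathrm{final}}(q)[x])\mid (q,x)\in S_u,\ q\text{ final}\}.$$

It is *functional* if this relation is a partial function. It is *sequential* if it has one initial state and at most one transition for each source state and input letter. Two transducers are *equivalent* if they realise the same relation.

We let $M_{\mathcal T}$ be the greatest length of a context appearing in $\mathcal T$. As in [10], the transducer under study is assumed to be *trimmed*: each state lies on a path from an initial state to a final state.

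## 3 Lipschitz and Twinning Properties

The next two definitions are those of [10]. They are obtained from Choffrut's by measuring outputs with the factor distance.

**Definition 3.** A partial function $f$ from $A^*$ to $B^*$ has the *contextual Lipschitz property* if there is $\lambda\in\mathbb N$ such that $\mathrm{dist}_f(f(u),f(v))\le\lambda\,\mathrm{dist}_p(u,v)$ for all $u,v$ in its domain.

**Definition 4.** An S2C has the *contextual twinning property* (CTP) if there is $L\in\mathbb N$ for which the following holds. Whenever $p_i\xrightarrow{u|d_i}q_i\xrightarrow{v|e_i}q_i$ and $t_{\mathrm{init}}(p_i)=c_i$ for $i=1,2$, we have
$$\mathrm{dist}_f\bigl(e_1^jd_1c_1[\varepsilon],\,e_2^jd_2c_2[\varepsilon]\bigr)\le L\quad\text{for all } j\ge0 .$$

Since $L$ is the same for all loops, the CTP can be restated without mentioning loops, as Proposition 9 will show.

**Definition 5.** An S2C has *bounded divergence* if there is $K\in\mathbb N$ such that $\mathrm{dist}_f(x,y)\le K$ for all $u\in A^*$ and all $x,y\in X_u$.

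## 4 Main Result

**Theorem 6** (Reynier and Villevalois [10])**.** For a functional S2C $\mathcal T$, the following are equivalent:

1. $\mathcal T$ is equivalent to a sequential S2C;
2. $[\![\mathcal T]\!]$ has the contextual Lipschitz property;
3. $\mathcal T$ has the contextual twinning property.

*Proof.* Proposition 7 gives $1\Rightarrow2$. Propositions 8 and 9 give $2\Rightarrow3$. For $3\Rightarrow1$, Proposition 9 shows that $\mathcal T$ has bounded divergence, and Theorem 16 then provides the sequential S2C. ∎

**Proposition 7.** The function $f$ realised by a sequential S2C $\mathcal D$ has the contextual Lipschitz property.

*Proof.* Let $u=wu'$ and $v=wv'$ be distinct words in the domain of $f$, with $w=\mathrm{lcp}(u,v)$. Let $z$ be the unique pending output of $\mathcal D$ after $w$. Then $f(u)=c[z]$ and $f(v)=d[z]$, where $|c|+|d|\le M_{\mathcal D}(|u'|+|v'|+2)$. Since $\mathrm{dist}_p(u,v)=|u'|+|v'|\ge1$, Lemma 1 gives $\mathrm{dist}_f(f(u),f(v))\le3M_{\mathcal D}\,\mathrm{dist}_p(u,v)$. ∎

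**Proposition 8.** If $\mathcal T$ realises a function $f$ with the contextual Lipschitz property, then $\mathcal T$ has bounded divergence.

*Proof.* Let $(q_1,x_1),(q_2,x_2)\in S_u$. As $\mathcal T$ is trimmed, some input $w_i$ with $|w_i|<|Q|$ leads from $q_i$ to a final state. Thus $f(uw_i)=c_i[x_i]$ with $|c_i|\le M_{\mathcal T}|Q|$. By Lemma 1,
$$\mathrm{dist}_f(x_1,x_2)\le \lambda\,\mathrm{dist}_p(uw_1,uw_2)+2M_{\mathcal T}|Q|\le 2|Q|(\lambda+M_{\mathcal T}).\qquad ∎$$

**Proposition 9.** An S2C $\mathcal T$ has the CTP if and only if it has bounded divergence.

*Proof.* The two words compared in Definition 4 belong to $X_{uv^j}$, so bounded divergence implies the CTP.

Conversely, assume the CTP and let $n=|Q|^2$. Consider two runs on $u$ from initial states, with pending outputs $x_1$ and $x_2$. If $|u|<n$, then $\mathrm{dist}_f(x_1,x_2)\le|x_1|+|x_2|\le 2nM_{\mathcal T}$.

Otherwise, the runs visit the same pair of states at two of their last $n+1$ positions. So $u=u'vu''$, where $v\neq\varepsilon$, $|vu''|\le n$, and both runs loop on $v$. By the CTP with $j=0$, their outputs after $u'$ are within distance $L$. Lemma 1 then gives $\mathrm{dist}_f(x_1,x_2)\le L+2nM_{\mathcal T}$. ∎

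## 5 Analysis of Common Factors

In this section and the next, $\mathcal T$ is a functional S2C with bounded divergence, and $K$ is a bound as in Definition 5. We enlarge $K$ if necessary so that $K\ge M_{\mathcal T}$.

Our aim is to choose for each input $u$ a common factor $g(u)$ of $X_u$. It must be almost as long as the words of $X_u$, and it must only grow as more input is read. For now we disregard the memory needed to make this choice.

### 5.1 Safe and Tight Words

An example shows why letters close to the ends of the outputs should be held back.

**Example 10.** Consider two runs that both start with the output $\mathtt b$. On the first input letter, only the second run appends $\mathtt c$. On every later letter, both append $\mathtt d$. The pending outputs $\mathtt{b}\mathtt{d}^n$ and $\mathtt{b}\mathtt{c}\mathtt{d}^n$ stay within distance $3$. Their initial longest common factor $\mathtt b$ is a dead end, since no longer common factor ever contains it. One should instead emit $\mathtt d^n$, and add $\mathtt b$ or $\mathtt{bc}$ at the very end.

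The *interior* $y^\circ$ of a word $y$ is obtained by erasing its first $K$ and last $K$ letters. If $|y|<2K$, we set $y^\circ=\varepsilon$.

**Definition 11.** A word $w$ is *safe* for an input $u$ if $w\sqsubseteq y^\circ$ for all $y\in X_u$. It is *tight* for $u$ if, in addition, $|y|\le|w|+5K$ for all $y\in X_u$.

If $y\sqsubseteq z$, then $y^\circ\sqsubseteq z^\circ$. Hence *a word that is safe for $u$ is safe for every $uv$*.

The first lemma makes a safe word tight by looking at just one pending output.

**Lemma 12.** Let $w$ be safe for $u$, and let $x=\alpha w\beta\in X_u$ with $|x|\ge4K$ and $|\beta|\ge2K$. Suppose that $|\alpha|\ge2K$, or that this occurrence of $w$ in $x$ is the rightmost one. Then $w$ is a factor of a word that is tight for $u$.

*Proof.* Let $\ell=\min(|\alpha|,2K)$, and let $h$ be $x$ with its first $\ell$ and last $2K$ letters erased. Then $w\sqsubseteq h$ and $|x|\le|h|+4K$. We show that $h$ is tight for $u$.

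Let $y\in X_u$. Its length differs from $|x|$ by at most $K$, so $2K\le|y|\le|h|+5K$. It remains to prove that $h\sqsubseteq y^\circ$.

Write $x=\mu z\nu$ and $y=\mu'z\nu'$ with $z=\mathrm{lcf}(x,y)$, so that $|\mu|+|\nu|+|\mu'|+|\nu'|\le K$. The word $y^\circ$ is obtained from $z$ by erasing $K-|\mu'|$ letters on the left and $K-|\nu'|$ letters on the right. Therefore
$$x=\alpha_y\,y^\circ\,\beta_y\qquad\text{with } |\alpha_y|\le2K \text{ and } |\beta_y|\le2K.$$

We claim that $|\alpha_y|\le\ell$. This is clear if $\ell=2K$. Otherwise $\ell=|\alpha|<2K$, and the given occurrence of $w$ is the rightmost one. Since $w\sqsubseteq y^\circ$, some occurrence of $w$ in $x$ is preceded by at least $|\alpha_y|$ letters. Hence $|\alpha_y|\le|\alpha|=\ell$.

So, at each end of $x$, at least as many letters are erased to obtain $h$ as to obtain $y^\circ$. This gives $h\sqsubseteq y^\circ$. ∎

Lemma 12 may fail to apply when $w$ occurs near both ends of $x$. In that case, further growth on either side moves one of these occurrences away from the ends.

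**Lemma 13.** Let $w$ be safe for $u$. Let $x\in X_u$ and $x'=\gamma x\delta\in X_{uv}$, with $|x|\ge|w|+4K$ and $|\gamma|+|\delta|\ge4K$. Then $w$ is a factor of a word that is tight for $u$ or tight for $uv$.

*Proof.* All the notions involved are invariant under taking mirror images of the outputs, so we may assume $|\delta|\ge2K$. Let $x=\alpha w\beta$ display the rightmost occurrence of $w$ in $x$.

If $|\alpha|<2K$, then $|\beta|>2K$, and Lemma 12 applies to $u$ and $x$. If $|\alpha|\ge2K$, then Lemma 12 applies to $uv$ and $x'=(\gamma\alpha)\,w\,(\beta\delta)$. ∎

### 5.2 A Growing Common Factor

**Proposition 14.** There is a map $g:A^*\to B^*$ with $g(\varepsilon)=\varepsilon$ such that, for all $u\in A^*$ and $a\in A$:

- $g(u)\sqsubseteq g(ua)$;
- every $x\in X_u$ satisfies $g(u)\sqsubseteq x$ and $|x|\le|g(u)|+10K$.

*Proof.* Set $g(\varepsilon)=\varepsilon$, which is tight for the empty input because $M_{\mathcal T}\le K$. If some word that is tight for $ua$ has $g(u)$ as a factor, let $g(ua)$ be such a word. Otherwise, let $g(ua)=g(u)$. By induction, $g(u)$ is safe for $u$. Only the bound on lengths remains to be proved.

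Let $n=|u|$, and let $u_i$ be the prefix of $u$ of length $i$. Let $x_0\sqsubseteq\dots\sqsubseteq x_n=x$ be the successive pending outputs of a run on $u$, so that $x_i\in X_{u_i}$. Let $m\le n$ be the last index such that $g(u_m)$ is tight for $u_m$, and let $w=g(u_m)$. By the definition of $g$, we have $g(u)=w$, and

$$\text{for } m<i\le n,\ \text{no word that is tight for } u_i \text{ has } w \text{ as a factor.}\tag{$*$}$$

Suppose that $|x_n|>|w|+10K$. Let $i$ be the first index with $|x_i|>|w|+5K$. Tightness gives $|x_m|\le|w|+5K$, so $i>m$. One transition adds at most $K$ letters, so $|x_i|\le|w|+6K$, and thus $|x_n|-|x_i|>4K$. Lemma 13, applied to $x_i$ and $x_n$, now contradicts $(*)$. ∎

## 6 Determinisation

We now build a sequential S2C that imitates $g$. It cannot remember the word it has emitted. It only needs to know which short contexts agree on that word, and this is a finite amount of information.

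**Lemma 15.** For every $N$, there is an equivalence relation $\equiv$ of finite index on $B^*$ such that $w\equiv w'$ implies:

- $e[w]\equiv e[w']$ for every context $e$;
- $c[w]=d[w]\iff c[w']=d[w']$ for all contexts $c,d$ of length at most $N$.

*Proof.* It suffices to show that each language $E_{c,d}=\{w\mid c[w]=d[w]\}$ is regular. We can then take for $\equiv$ the intersection of the syntactic congruences of the finitely many $E_{c,d}$ with $|c|,|d|\le N$.

Let $c=(\alpha,\beta)$ and $d=(\alpha',\beta')$, with, say, $|\alpha|\ge|\alpha'|$. If $E_{c,d}$ is not empty, then $\alpha=\alpha's$ and $\beta'=t\beta$ for some words $s,t$ of equal length, and $E_{c,d}=\{w\mid sw=wt\}$.

Consider the automaton whose states are the words of length $|s|$, with a transition from $r$ to $r'$ on the letter $b$ whenever $rb=br'$. By induction on $|w|$, it goes from $s$ to $r$ on $w$ if and only if $sw=wr$. With initial state $s$ and final state $t$, it recognises $E_{c,d}$. ∎

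**Notations.** Let $g$ be given by Proposition 14, and let $\equiv$ be given by Lemma 15 with $N=11K$. For a set $\Delta\subseteq Q\times\mathcal C$, a word $w$, a context $e$ and a letter $a$, we put

- $\Delta[w]=\{(q,c[w])\mid(q,c)\in\Delta\}$,
- $\Delta e=\{(q,ce)\mid(q,c)\in\Delta\}$,
- $\Delta\bullet a=\{(q',dc)\mid(q,c)\in\Delta,\ (q,a,d,q')\in T\}$.

If $\Delta[w]=S_v$, then $(\Delta\bullet a)[w]=S_{va}$. For an input $u$, let
$$\Delta_u=\{(q,c)\mid(q,c[g(u)])\in S_u\}.$$
By Proposition 14, $\Delta_u[g(u)]=S_u$, and all contexts in $\Delta_u$ have length at most $10K$. The *type* $\theta(u)$ is the pair formed by $\Delta_u$ and the $\equiv$-class of $g(u)$. There are finitely many types.

**Construction.** The states of the transducer $\mathcal D$ are the types. For each type we fix one input of that type, called its *representative*.

**Initial and final states.** The initial state is $\theta(\varepsilon)$, with the context $(\varepsilon,\varepsilon)$. A state $(\Delta,W)$ is final if $\Delta$ contains a pair $(q,c)$ with $q$ final. We choose one such pair, and take $t_{\mathrm{final}}(q)\,c$ as the final context.

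**Transitions.** For each representative $u$ and each letter $a$, we choose a context $e$ with $g(ua)=e[g(u)]$, and add the transition $\theta(u)\xrightarrow{a|e}\theta(ua)$.

**Theorem 16.** $\mathcal D$ is a sequential S2C equivalent to $\mathcal T$.

*Proof.* By construction, $\mathcal D$ is finite and sequential, and it has a run on every input. We prove the following invariant by induction on $|v|$:

> If $\mathcal D$ reaches the state $(\Delta,W)$ with pending output $w$ after reading $v$, then $w\in W$ and $\Delta[w]=S_v$.

It holds for $v=\varepsilon$, since $g(\varepsilon)=\varepsilon$. Assume it for $v$. Let $u$ be the representative of $(\Delta,W)$, so that $\Delta=\Delta_u$ and $w\equiv g(u)$. On a letter $a$, the transducer moves to $\theta(ua)$ with pending output $e[w]$, and $e[w]\equiv e[g(u)]=g(ua)$. Moreover,
$$(\Delta_u\bullet a)[g(u)]=S_{ua}=(\Delta_{ua}\,e)[g(u)].$$

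This says that each pair $(q,c)$ in either of the sets $\Delta_u\bullet a$ and $\Delta_{ua}\,e$ has a partner $(q,d)$ in the other set with $c[g(u)]=d[g(u)]$. Partners have equal lengths, and contexts in $\Delta_u\bullet a$ have length at most $11K$. By Lemma 15, all these equalities remain true when $g(u)$ is replaced by $w$. Hence
$$S_{va}=(\Delta_u\bullet a)[w]=(\Delta_{ua}\,e)[w]=\Delta_{ua}[e[w]],$$
which proves the invariant.

It follows that $\mathcal D$ accepts $v$ exactly when $S_v$ contains a configuration with a final state, that is, when $\mathcal T$ accepts $v$. The output of $\mathcal D$ is then $t_{\mathrm{final}}(q)[c[w]]$ for some $(q,c[w])\in S_v$ with $q$ final. This is an output of $\mathcal T$ on $v$, and it is the only one because $\mathcal T$ is functional. ∎

**Remark 17.** The construction is effective, even if $K$ is not known. For any $K\ge M_{\mathcal T}$, the rule defining $g$ is computable if we always choose the shortest, then lexicographically least, candidate. Explore the types from $\theta(\varepsilon)$, taking the first input found for each type as its representative. Give up if some $\Delta_u$ met along the way contains a context longer than $10K$.

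This search terminates. If it does not give up, the proof of Theorem 16 applies to its result. By Proposition 14, it does not give up once $K$ bounds the divergence. It therefore suffices to try $K=M_{\mathcal T},M_{\mathcal T}+1,\dots$ in turn.

## 7 Conclusion

We have reproved the characterisation of Reynier and Villevalois through the implications

$$\text{sequential S2C}\ \Rightarrow\ \text{contextual Lipschitz}\ \Rightarrow\ \text{bounded divergence}\ (\Leftrightarrow\text{CTP})\ \Rightarrow\ \text{sequential S2C}.$$

The last step separates two tasks: choosing what to emit, which is settled by Lemmas 12 and 13, and doing so with finite memory, which is settled by Lemma 15. It would be interesting to know whether the same separation helps with several registers, in connection with the minimisation of streaming transducers [3, 6], and whether it leads to a simpler decision procedure.
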